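# Following a zero of a random polynomial through linearly many derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kabluchko and Seidel proved that a typical zero of a polynomial with i.i.d. zeros is paired with a critical point, and that the displacement is asymptotically Gaussian. We extend both statements to derivatives of order proportional to the degree, for every absolutely continuous law of the zeros. The zero is followed up to an explicit time, which is optimal for rotationally invariant laws. We also identify the correction to its straight-line motion and the local limit of the surrounding zeros. Both are given by the heat flow of a Weierstrass product over a Poisson process.

## 1. Introduction

Let $\xi_0,\xi_1,\dots$ be i.i.d. with law $\mu$ on $\mathbb C$, and put
$$Q_n(z)=\prod_{j=0}^n(z-\xi_j),\qquad f(z)=\int\frac{d\mu(w)}{z-w}.$$
We write $m$ for Lebesgue measure, $p$ for the density of the absolutely continuous part of $\mu$, $B(z,r)$ for a closed disc, and $\mathbb D$ for the open unit disc. Fix radii $r_n$ with $nr_n\to\infty$ and $\sqrt n\,r_n\to0$.

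### Known results

Hanin [7] proved pairing results for zeros and critical points. Kabluchko and Seidel [10, Theorem 2.1] assume that $\mu$ has a density which is continuous on an open set and vanishes off it, and that $f\ne0$ a.e. on that set. They show that, with probability tending to one, $Q_n'$ has exactly one zero $\zeta_1$ in $B(\xi_0,r_n)$, and that
$$\frac{f(\xi_0)^2}{\sqrt{\pi p(\xi_0)}}\sqrt{\frac n{\log n}}\Big(n(\zeta_1-\xi_0)+\frac1{f(\xi_0)}\Big)\Rightarrow\mathcal N_{\mathbb C}(0,1).$$
O'Rourke and Williams [13, Theorem 2.8] proved a joint limit theorem for finitely many zeros, also for a density continuous at those zeros. They located $\zeta_1$ to within $O((\log n/n)^2)$ in terms of the empirical Cauchy transform. All these results concern the first derivative.

For derivatives of growing order, the known results describe the empirical measure of the zeros of $Q_n^{(k)}$. After Michelen–Vu [11] and Angst–Nguyen–Poly [1], Zhu [15] proved that it converges to $\mu$ whenever $k=o(n)$. O'Rourke [12] and Jalowy [9] found its limit for $k\sim tn$ and rotationally invariant $\mu$, under logarithmic moment conditions. Jalowy also treats some nonsymmetric laws.

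These theorems do not follow individual zeros. Straight-line motion of individual zeros was predicted by Hall, Ho, Jalowy and Kabluchko [5], and [9] asks for a microscopic description of the patterns that the zeros form.

### New results

Define the *descendants* of $\xi_0$ as follows: $\zeta_0=\xi_0$, and $\zeta_{k+1}$ is the zero of $Q_n^{(k+1)}$ nearest to $\zeta_k$, with ties broken lexicographically. Let $\mathcal P_n(K)$ be the event that for every integer $0\le k<K$, counting multiplicities,

- $\zeta_{k+1}$ is the only zero of $Q_n^{(k+1)}$ in $B(\zeta_k,r_n)$, and
- $\zeta_k$ is the only zero of $Q_n^{(k)}$ in $B(\zeta_{k+1},r_n)$.

Call $u\in\mathbb C$ *regular* if:

- **(R1)** $|\mu-\frac a\pi m|(B(u,r))=o(r^2)$ as $r\to0$, for some $a>0$;
- **(R2)** the limit $b=-\lim_{r\to0}\int_{|w-u|\ge r}(u-w)^{-2}d\mu(w)$ exists;
- **(R3)** $f(u)\neq0$.

Condition (R1) makes the integral $f(u)$ absolutely convergent. For regular $u$ put $U_u(z)=\int\log\big|\frac{z-w}{u-w}\big|\,d\mu(w)$ and
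$$T_*(u)=\sup\Big\{s>0:\ U_u\le0\text{ on }B\Big(u-\frac s{f(u)},\frac s{|f(u)|}\Big)\Big\}.$$
These discs are nested and have $u$ on their boundary.

**Proposition 1.** *For any $\mu$, Lebesgue-almost every point $u$ of $\{p>0\}$ is regular, with $a=\pi p(u)$. At every regular point, $0<T_*(u)\le1$. If $\mu$ is rotationally invariant, then $T_*(u)=\mu(B(0,|u|))$.*

**Theorem 2.** *Let $\mu$ be any absolutely continuous law. Let $k=k_n\ge1$ satisfy $k/n\to t$, where $\mu(T_*>t)>0$. Conditionally on $T_*(\xi_0)>t$, the probability of $\mathcal P_n(k)$ tends to one, and*
$$d_n:=\frac{f(\xi_0)^2}{\sqrt{\pi p(\xi_0)}}\sqrt{\frac n{\log n}}\Big(\frac nk(\zeta_k-\xi_0)+\frac1{f(\xi_0)}\Big)\Rightarrow\mathcal N_{\mathbb C}(0,1).$$
*In particular, both conclusions hold without conditioning whenever $k=o(n)$.*

The case $k=1$ is [10, Theorem 2.1] with its continuity and nonvanishing hypotheses removed.

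To describe the next order, let $W(w)=(1+w)e^{-w}$, let $\Pi$ be a Poisson process on $\mathbb C$ of intensity $1/\pi$, and put
$$\sigma(x)=\lim_{M\to\infty}\prod_{y\in\Pi,\ |y|\le M}W(-x/y),\qquad \Phi(x)=x\sigma(x).$$
The product converges a.s., because $\sum|y|^{-3}<\infty$ and $\sum_{1<|y|\le M}y^{-2}$ is an $L^2$-bounded martingale in $M$. For $\tau\in\mathbb D$, let $\Phi_\tau=e^{-\tau\partial^2/2}\Phi$ be the heat flow of $\Phi$, constructed in Section 4.

**Theorem 3.** *Let $\tau:[0,T]\to\mathbb D$ be $C^1$, with $\tau(0)=0$ and $\frac d{dt}|\tau|>0$ on $(0,T]$. Almost surely there is a unique continuous $Z:[0,T]\to\mathbb C$ with $Z(0)=0$ such that each $Z(t)$ is a simple zero of $\Phi_{\tau(t)}$.*

For a regular point $u$, write $f=f(u)$ and define, for $0\le t<T_*(u)$,
$$\kappa(t)=1+\frac{bt}{f^2},\qquad \tau(t)=\frac{at}{f^2+bt},\qquad Y(t)=\frac{\kappa(t)Z(t)}{\sqrt a}.\tag{1}$$
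We check in Section 2 that Theorem 3 applies to this curve. Let $\Delta$ denote the forward difference in $k$, and set
$$N_{n,k}=f^2\sqrt{\frac n{a\log n}}\Big(n\Delta\zeta_k+\frac1f\Big).$$

**Theorem 4.** *Let $\mu$ be arbitrary, let $u$ be regular, and fix $\xi_0=u$ and $0<T<T_*(u)$. The following hold, with all convergences joint.*

*(a) $\mathbb P(\mathcal P_n(Tn))\to1$.*

*(b) $N_{n,0}\Rightarrow N$, where $N\sim\mathcal N_{\mathbb C}(0,1)$ is independent of $\Pi$, and $\max_{k\le Tn}|N_{n,k}-N_{n,0}|=O_{\mathbb P}((\log n)^{-1/2})$.*

*(c) With $k=\lfloor tn\rfloor$, as processes on $[0,T]$ with the uniform norm,*
$$\Big(n^{1/2}(\zeta_k-u-k\Delta\zeta_0),\ n^{3/2}(\Delta\zeta_k-\Delta\zeta_0),\ n^{5/2}\Delta^2\zeta_k\Big)\Rightarrow\big(Y(t),Y'(t),Y''(t)\big).$$

*(d) If $2\le k=o(n)$, then*
$$\frac{n^{5/2}}{k(k-1)}\big(\zeta_k-u-k\Delta\zeta_0\big)\Rightarrow\frac{a^{3/2}}{f^4}S,$$
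*where $S=\sum_{y\in\Pi}y^{-3}$ is an isotropic $2/3$-stable variable.*

*(e) If $k/n\to t\in[0,T]$, the point process $\{\sqrt n(z-\zeta_k):Q_n^{(k)}(z)=0\}$ converges in distribution, in the vague topology, to $\{a^{-1/2}\kappa(t)(z-Z(t)):\Phi_{\tau(t)}(z)=0\}$.*

Thus a single Gaussian variable governs all the steps, and the first step predicts the whole trajectory to within $O_{\mathbb P}(n^{-1/2})$.

Let $d_{n,i}$ be defined like $d_n$, starting from $\xi_i$.

**Corollary 5.** *Let $\mu$ be absolutely continuous, $k\ge1$ and $k/n\to t<1$.*

*(a) The measure $\frac1n\sum_{i\le n:\,T_*(\xi_i)>t}\delta_{(\xi_i,d_{n,i})}$ converges weakly in probability to $\mu|_{\{T_*>t\}}\otimes\mathcal N_{\mathbb C}(0,1)$.*

*(b) If $\mu$ is rotationally invariant, all but $o_{\mathbb P}(n)$ zeros of $Q_n^{(k)}$ are descendants of zeros $\xi_i$ with $T_*(\xi_i)>t$. Their empirical measure converges in probability to the law of $\xi_0-t/f(\xi_0)$ given $T_*(\xi_0)>t$.*

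*(c) If $\mu$ is rotationally invariant, $T_*$ is optimal: any measurable function that can replace $T_*$ in Theorem 4(a) is at most $T_*$, $\mu$-a.e.*

For absolutely continuous laws, part (b) removes the moment assumption of [12]. We do not claim that $T_*$ is optimal without rotational invariance.

### Tools

We use the following facts [8, Theorems 3.2.12 and 3.2.13], referred to as **(SH)**. A sequence of (pluri)subharmonic functions on a domain that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ to a (pluri)subharmonic function. If $v_j\to v$ in $L^1_{\rm loc}$ and all these functions are subharmonic, then the gradients converge in $L^1_{\rm loc}$, and $\limsup v_j(z_j)\le v(z)$ whenever $z_j\to z$.

Saddle-point analysis of high derivatives is classical; see for instance [3]. The heat flow of entire functions of order two, and its interaction with Gaussian factors, is developed in [6]. Section 4 uses the length–area method familiar from Gross's star theorem.

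## 2. The potential near a regular point

Suppose that $u$ satisfies (R1) and (R2), and put $X=1/(u-\xi_1)$. Then $\mathbb P(|X|>r)\le Cr^{-2}$ for all $r>0$, and $\mathbb P(|X|>r)\sim ar^{-2}$ as $r\to\infty$. Consequently, as $L\to\infty$,
$$\begin{gathered}\mathbb E[|X|;|X|>L]\le C/L,\qquad \mathbb E[|X|^j;|X|\le L]\le CL^{j-2}\quad(j=3,4),\\ \mathbb E[|X|^2;|X|\le L]\sim2a\log L,\qquad \mathbb E[X^2;|X|\le L]\to-b,\end{gathered}\tag{2}$$
the last relation being (R2). Define $\ell=\log|W|$ and
$$V(h)=\mathbb E\,\ell(hX)=U_u(u+h)-\operatorname{Re}(fh),\qquad V_L(z)=L^2V(z/L),$$
$$q(z)=\tfrac12\big(a|z|^2+\operatorname{Re}(bz^2)\big).$$
The function $V$ is subharmonic, and $V(h)\le2|h|\,\mathbb E|X|$.

**Lemma 6.** *For every $R>0$,*
$$\int_0^R\sup_{|z|=r}|V_L(z)-q(z)|\,dr\to0\qquad(L\to\infty).$$
*In particular, $V_L\to q$ in $L^1_{\rm loc}$, and there are $\rho_i\downarrow0$ with $\sup_{|h|=\rho_i}|V(h)-q(h)|=o(\rho_i^2)$.*

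*Proof.* Let $\Lambda_L$ be $L^2$ times the law of $X/L$, so that $V_L(z)=\int\ell(zw)\,d\Lambda_L(w)$. Let $d\Lambda=\frac a\pi|w|^{-4}dm$, and fix $0<\delta<1/(2R)$. By (R1), $\Lambda_L\to\Lambda$ in total variation on $\{|w|>\delta\}$. Together with the first bound in (2), this gives
$$\int_{|w|>\delta}(1+|w|)\,d|\Lambda_L-\Lambda|\to0.\tag{3}$$
For $|z|=r$ we have $|\ell(zw)|\le\big|\log|1-r|w||\big|+2r|w|$. Hence
$$\int_0^R\sup_{|z|=r}|\ell(zw)|\,dr\le C_R(1+|w|).$$
By (3), we may therefore replace $\Lambda_L$ by $\Lambda$ on $\{|w|>\delta\}$. Averaging over circles gives, for $|z|\le R$,
$$\int_{|w|>\delta}\ell(zw)\,d\Lambda=\int\log^+|zw|\,d\Lambda=a|z|^2/2.$$
On $\{|w|\le\delta\}$ we have $\ell(zw)=-\frac12\operatorname{Re}(z^2w^2)+O(|zw|^3)$. By (2), this region contributes $\frac12\operatorname{Re}(bz^2)+o(1)+O_R(\delta)$, uniformly in $|z|\le R$. Let $L\to\infty$ and then $\delta\to0$. ∎

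*Proof of Proposition 1.* Condition (R1) holds a.e. on $\{p>0\}$, with $a=\pi p(u)$, by Lebesgue differentiation. Condition (R2) holds a.e. by the Calderón–Zygmund theorem on principal values for finite measures [4].

At a point satisfying both, Lemma 6 and (SH) give
$$L\big(f(u+z/L)-f(u)\big)=2\partial_zV_L(z)\to a\bar z+bz\quad\text{in }L^1_{\rm loc}.$$
If $f(u)=0$ and $u$ is a density point of $\{f=0\}$, the left side tends to zero locally in measure. This contradicts $a>0$. So (R3) holds a.e. on $\{p>0\}$.

Now let $u$ be regular. In the variable $h=z-u$, the disc in the definition of $T_*$ is
$$D_s=\{h:\operatorname{Re}(fh)\le-|fh|^2/(2s)\}.$$
By Lemma 6 and (SH), $V(h)\le C_0|h|^2$ for small $h$. The linear bound on $V$ extends this to all $h$ after increasing $C_0$. Hence $T_*\ge|f|^2/(2C_0)>0$.

Let $s<T_*$. The function $U_u(u+h)-\log|1+fh/s|$ is subharmonic outside $D_s$, bounded above near infinity, and nonpositive on $\partial D_s$. It is therefore nonpositive outside $D_s$. At $h=\rho_i|f|/f$ this yields $|f|\rho_i+O(\rho_i^2)\le|f|\rho_i/s$. Thus $s\le1$.

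If $\mu$ is rotationally invariant, then $u\neq0$ by (R3). Averaging over circles gives $f=\mu(B(0,|u|))/u$ and $\{U_u\le0\}=B(0,|u|)$. The formula for $T_*$ follows. ∎

For $s<T_*$ we have
$$V(h)\le\frac{|fh|^2}{2s}\quad(h\in\partial D_s),\qquad q(i/f)\le\frac1{2s}.\tag{4}$$
The first inequality comes from the definition of $T_*$. The second follows from it by taking $h\in\partial D_s$ with $|h|=\rho_i\to0$.

Since $2q(i/f)=a/|f|^2-\operatorname{Re}(b/f^2)$, we get
$$\operatorname{Re}(1/t+b/f^2)>a/|f|^2\qquad(0<t<T_*).$$
Also $\frac d{dt}|1/t+b/f^2|^2=-2t^{-2}\operatorname{Re}(1/t+b/f^2)<0$. So the functions in (1) satisfy $\operatorname{Re}\kappa>0$, $|\tau|<1$ and $\frac d{dt}|\tau|>0$.

## 3. The polynomial near one of its zeros

Fix a regular point $\xi_0=u$. Put $X_j=1/(u-\xi_j)$ and
$$A_n=\sum_{j=1}^nX_j,\qquad N_n=\frac{A_n-nf}{\sqrt{an\log n}},\qquad G_n(x)=\prod_{j=1}^nW(xX_j/\sqrt n).$$
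With $F_n(x)=xG_n(x)$, we have
$$Q_n(u+x/\sqrt n)=\text{const}\cdot e^{A_nx/\sqrt n}F_n(x).\tag{5}$$
We give the space of entire functions the topology of locally uniform convergence.

**Lemma 7.** *$(N_n,G_n)\Rightarrow(N,G)$, where $G(x)=e^{bx^2/2}\sigma(\sqrt a\,x)$ and $N\sim\mathcal N_{\mathbb C}(0,1)$ is independent of $\Pi$.*

*Proof.* Put $L_n=\sqrt n(\log n)^{-1/4}$. Call $j$ *large* if $|X_j|>L_n$ and *small* otherwise.

By (2), the variable $n^{-1}\sum_{\rm small}X_j^2$ has mean tending to $-b$ and variance $O(L_n^2/n)$. Moreover, $n^{-3/2}\mathbb E\sum_{\rm small}|X_j|^3\to0$. By Taylor expansion of $\log W$, the product of the small factors of $G_n$ tends to $e^{bx^2/2}$ in probability.

By (R1), the points $y_j=\sqrt{an}(\xi_j-u)$ converge in distribution to $\Pi$ on every bounded disc. The large factors are $W(-\sqrt a\,x/y_j)$. For fixed $M$, consider the large $j$ with $|y_j|>M$. By (2), the sum of $y_j^{-2}$ over these indices has mean tending to zero and variance at most $C/M^2$. The sum of $|y_j|^{-3}$ has mean at most $C/M$. Letting $n\to\infty$ and then $M\to\infty$, we see that the product of the large factors converges in distribution to $\sigma(\sqrt a\,x)$.

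Let $m_n=\mathbb E[X\mid |X|\le L_n]=f+O(1/L_n)$. There are $O_{\mathbb P}(\sqrt{\log n})$ large indices, and (2) gives
$$A_n-nf=\sum_{\rm small}(X_j-m_n)+O_{\mathbb P}(n/L_n).$$
The error is $o_{\mathbb P}(\sqrt{n\log n})$. Condition on the large indices and their values. The remaining summands are i.i.d., centred, and bounded by $2L_n=o(\sqrt{n\log n})$. Their absolute second moment is asymptotic to $a\log n$, and the mean of their square is $O(1)$. Lindeberg's theorem, applied conditionally, gives both the Gaussian limit and the independence. ∎

We also need to control $G_n$ on all large scales at once.

**Lemma 8.** *Put*
$$I_n(R)=R^{-4}\int_{|x|\le2R}\big|\log|G_n|-V_{\sqrt n}\big|\,dm,\qquad K_n=\sup_{R\ge1}R^{1/2}I_n(R).$$
*Then $\sup_n\mathbb EK_n<\infty$.*

*Proof.* The variable $\log|G_n(x)|$ is a sum of $n$ i.i.d. terms and has mean $V_{\sqrt n}(x)$. Taylor expansion for small $w$, and a change of variables for the other $w$, give
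$$\int_{|z|\le2}|\ell(zw)|^{3/2}dm(z)\le C\min(|w|^3,|w|^{3/2}).$$
The von Bahr–Esseen inequality [2] states that $\mathbb E|\sum\eta_j|^{3/2}\le2\sum\mathbb E|\eta_j|^{3/2}$ for independent centred $\eta_j$. With $w=RX/\sqrt n$, it yields
$$\mathbb E\int_{|z|\le2}\big|\log|G_n(Rz)|-V_{\sqrt n}(Rz)\big|^{3/2}dm(z)\le Cn\,\mathbb E\min(|w|^3,|w|^{3/2})\le CR^2.$$
The last step uses $n\mathbb P(|w|>r)\le CR^2/r^2$. Hölder's inequality gives $\mathbb EI_n(R)\le CR^{-2/3}$. Finally, $K_n\le16\sum_{j\ge0}2^{j/2}I_n(2^j)$. ∎

**A coupling.** The triples $(N_n,G_n,K_n)$ are tight. By Skorokhod's theorem, every subsequence has a further subsequence that can be realised so that, almost surely,
$$N_n\to N,\qquad G_n\to G,\qquad \sup_nK_n<\infty.\tag{6}$$
In particular, $A_n/n\to f$. By (5), the pair $(N_n,G_n)$ determines the monic polynomial $Q_n$. It therefore suffices to prove Theorem 4 with almost sure convergence under (6). We record two consequences of (6).

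First, suppose that $|x_n|\to\infty$, $x_n/\sqrt n\to h$ and $x_n/|x_n|\to\omega$. Then
$$\limsup_n\frac{\log|F_n(x_n)|}{|x_n|^2}\le\begin{cases}V(h)/|h|^2,&h\ne0,\\ q(\omega),&h=0.\end{cases}\tag{7}$$
Indeed, put $R_n=|x_n|$. The $L^1(B(0,2))$ distance between $R_n^{-2}\log|G_n(R_n\,\cdot)|$ and $V_{\sqrt n/R_n}$ equals $I_n(R_n)$, which tends to zero. The latter functions converge in $L^1_{\rm loc}$ to $V_{1/|h|}$ if $h\neq0$, and to $q$ if $h=0$. Now apply (SH) at the points $x_n/R_n$.

Second, $\log|G_n|\to\log|G|$ in $L^1_{\rm loc}$, so
$$R^{-4}\int_{|x|\le2R}\big|\log|G|-q\big|\,dm=O(R^{-1/2}).$$
Let $\mathcal E$ be the class of entire functions $H$ such that
$$R^{-2}\log|H(Rz)|\to|z|^2/2\quad\text{in }L^1_{\rm loc}\text{ as }R\to\infty.$$
We have shown that $\sigma$, and hence $\Phi$, belongs to $\mathcal E$ almost surely. The class $\mathcal E$ is invariant under translations.

## 4. Heat flow of the Poisson product

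Let $H\in\mathcal E$. By (SH), $|H(y)|\le C_\delta e^{(1+\delta)|y|^2/2}$ for every $\delta>0$. Hence
$$H_\tau(x)=\frac1\pi\int H(y)\exp\big(x\bar y-\tau\bar y^2/2-|y|^2\big)\,dm(y)\tag{8}$$
is holomorphic on $\mathbb D\times\mathbb C$. It satisfies $\partial_\tau H_\tau=-\frac12H_\tau''$, and integration in polar coordinates gives $H_0=H$. A holomorphic solution of this equation is determined by its values at one time, since these determine all its $\tau$-derivatives there. In particular, no $H_\tau$ vanishes identically.

We must exclude collisions of zeros and escape to infinity. For entire solutions, the next lemma appears in [14].

**Lemma 9.** *$H_\tau$ has a multiple zero for only countably many $\tau$.*

*Proof.* Otherwise the analytic set $\{H_\tau(x)=H_\tau'(x)=0\}$ contains a curve. This curve cannot lie in a slice $\tau=\text{const}$, so it contains a holomorphic graph $x=g(\tau)$. Near a generic point of the graph, $H_\tau(x)=(x-g(\tau))^jJ(\tau,x)$ with $j\ge2$ and $J\ne0$. Then $\partial_\tau H_\tau$ vanishes on the graph to order at least $j-1$, while $H_\tau''$ vanishes to order exactly $j-2$. This contradicts the heat equation. ∎

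Define $\eta=\eta(\tau,z)$ by $z=\eta+\tau\bar\eta$, that is, $\eta=(z-\tau\bar z)/(1-|\tau|^2)$. Put
$$\Psi(\tau,z)=\max_y\Big[\operatorname{Re}(z\bar y-\tau\bar y^2/2)-|y|^2/2\Big]=\tfrac12|\eta|^2+\tfrac12\operatorname{Re}(\tau\bar\eta^2),$$
the maximum being attained at $y=\eta$. Consider the $(1,0)$-form
$$\theta=dz-\bar\eta\,d\tau=d\eta+\tau\,d\bar\eta.$$

**Lemma 10.** *Let $\mathcal Z_R=\{(\tau,z):H_\tau(Rz)=0\}$. For every compact $\mathcal K\subset\mathbb D\times\mathbb C$,*
$$\int_{\mathcal Z_R\cap\mathcal K}i\theta\wedge\bar\theta=o(R^2).$$

*Proof.* We first show that the plurisubharmonic functions $\psi_R(\tau,z)=R^{-2}\log|H_\tau(Rz)|$ converge to $\Psi$ in $L^1_{\rm loc}$. Bounding (8) by a Gaussian integral and letting $\delta\to0$ gives $\psi_R\le\Psi+o(1)$ locally uniformly.

Since $H\in\mathcal E$, for every $y$ there are $y_R\to y$ with $\psi_R(0,y_R)\to|y|^2/2$. By (SH), every sequence $R\to\infty$ has a subsequence along which $\psi_R$ converges to a plurisubharmonic $\psi\le\Psi$ with $\psi(0,y)=\Psi(0,y)$ for all $y$.

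On each holomorphic disc $\tau\mapsto(\tau,y+\tau\bar y)$, the function $\Psi$ is harmonic. There $\psi-\Psi$ is subharmonic, nonpositive, and zero at the centre, so it vanishes. These discs cover $\mathbb D\times\mathbb C$. Hence $\psi=\Psi$.

Differentiating at the maximiser gives $\partial\Psi=\frac12(\bar\eta\,dz-\frac12\bar\eta^2d\tau)$. Since $\bar\partial\bar\eta=\bar\theta/(1-|\tau|^2)$, we obtain
$$\partial\bar\partial\Psi=\frac{\theta\wedge\bar\theta}{2(1-|\tau|^2)}.$$
Take a smooth compactly supported $\chi\ge\mathbf 1_{\mathcal K}$. The Poincaré–Lelong formula states that $R^{-2}[\mathcal Z_R]=\frac i\pi\partial\bar\partial\psi_R$ as currents. Therefore
$$R^{-2}\int_{\mathcal Z_R}\chi\,i\theta\wedge\bar\theta\longrightarrow\frac1\pi\int\chi\,i\partial\bar\partial\Psi\wedge i\theta\wedge\bar\theta=0.$$
The form $i\theta\wedge\bar\theta$ is nonnegative on complex curves, so the lemma follows. ∎

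Let $\tau(\cdot)$ be as in Theorem 3. Call $\varphi\in[0,2\pi)$ *good* if $H_{e^{i\varphi}\tau(t)}$ has only simple zeros for all $t\in(0,T]$. By Lemma 9 and the strict monotonicity of $|\tau|$, all but countably many angles are good.

Fix $t_0\in(0,T)$ and a good $\varphi$. By the implicit function theorem, each zero of $H_{e^{i\varphi}\tau(t_0)}$ has a unique maximal continuation in $t\geq t_0$, and distinct continuations never meet. A continuation either exists on $[t_0,T]$ or tends to infinity at some time $t_*\le T$. Indeed, a finite accumulation point would be a simple zero through which it could be extended. Let $e_R(\varphi)$ count the zeros in $B(0,R)$ at time $t_0$ that escape to infinity.

**Lemma 11.** $\int_0^{2\pi}e_R(\varphi)\,d\varphi=o(R^2)$.

*Proof.* Put $\rho=|\tau(T)|$, $M=1/(1-\rho)$ and $\mathcal K=\{|\tau|\le\rho,\ |\eta|\le M+1\}$. After division by $R$, each zero counted by $e_R$ gives a path in $\mathcal Z_R$ that starts with $|\eta|\le M$ and reaches $|\eta|=M+1$.

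Since $|\theta|\ge(1-\rho)|d\eta|$, the integral of $|\theta|$ over the part of this path in $\mathcal K$ is at least $1-\rho$. As $\tau'$ is bounded, Cauchy–Schwarz gives, over the same part,
$$\int\Big|\frac{dz}{d\tau}-\bar\eta\Big|^2dt\ge c>0,$$
where $z(\tau)$ is the local holomorphic branch of $\mathcal Z_R$.

On such a branch, $i\theta\wedge\bar\theta=2|dz/d\tau-\bar\eta|^2dm(\tau)$. The map $(t,\varphi)\mapsto e^{i\varphi}\tau(t)$ is injective on $[t_0,T]\times[0,2\pi)$, and its Jacobian $|\tau|\frac d{dt}|\tau|$ is bounded away from zero there. Summing over the paths and integrating over $\varphi$, we get
$$\int_0^{2\pi}e_R(\varphi)\,d\varphi\le C\int_{\mathcal Z_R\cap\mathcal K}i\theta\wedge\bar\theta.$$
Apply Lemma 10. ∎

*Proof of Theorem 3.* Uniqueness follows from the implicit function theorem. Say that $\Phi$ *fails at $\varphi$* if its zero at the origin cannot be continued as a simple zero along $e^{i\varphi}\tau(t)$, $0\le t\le T$. The function $e^{-i\alpha}\Phi(e^{i\alpha}x)$ has the law of $\Phi$, and its heat flow is $e^{-i\alpha}\Phi_{e^{2i\alpha}\tau}(e^{i\alpha}x)$. So the probability $\beta$ of failure does not depend on $\varphi$. Suppose that $\beta>0$.

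Call $\Phi$ *tame* if its zero at the origin extends holomorphically to $|\tau|\le|\tau(t_0)|$ as a simple zero of modulus at most one. Choose $t_0>0$ so small that this has probability at least $1-\beta/4$.

For $y\in\Pi$, let $\Phi^y$ be constructed like $\Phi$ from the points $(\Pi\setminus\{y\})-y$. We use Mecke's formula,
$$\mathbb E\sum_{y\in\Pi}g(y,\Pi\setminus\{y\})=\frac1\pi\int\mathbb E\,g(y,\Pi)\,dm(y).$$
With stationarity, it shows that almost surely every $\Phi^y$ is defined and lies in $\mathcal E$.

The functions $\sigma(y+\cdot)$ and $\Phi^y$ have the same zeros and order two. By Hadamard's theorem, their ratio is the exponential of a polynomial of degree at most two. The quadratic coefficient vanishes because both functions lie in $\mathcal E$. Thus $\sigma(y+x)=C_ye^{c(y)x}\Phi^y(x)$. Since $(\Phi^y)''(0)=0$,
$$c(y)=\frac{\sigma''(y)}{2\sigma'(y)}=\frac1y+\sum_{y'\in\Pi\setminus\{y\}}\Big(\frac1{y-y'}+\frac1{y'}\Big),\tag{9}$$
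where the sum is taken in order of increasing $|y'|$. By uniqueness for the heat equation,
$$\sigma_\tau\big(y+c(y)\tau+x\big)=C_ye^{c(y)x+c(y)^2\tau/2}\,\Phi^y_\tau(x).\tag{10}$$

For deterministic $y$ with $|y|\ge1$, the last expression in (9) has expected modulus at most $C|y|$. For the terms with $|y'|\le2|y|$, this follows by integrating absolute values. The sum of the other terms has mean zero, by averaging over circles, and variance at most one. So we can fix $B$ such that, for $1\le|y|\le R$, the modulus exceeds $BR$ with probability at most $\beta/4$.

Let $M_R(\varphi)$ count the $y\in\Pi$ with $1\le|y|\le R$ such that $|c(y)|\le BR$ and $\Phi^y$ is tame and fails at $\varphi$. Mecke's formula gives
$$\mathbb E\int_0^{2\pi}M_R(\varphi)\,d\varphi\ge\pi\beta(R^2-1).\tag{11}$$

Now apply Lemma 11 to $H=\sigma$. By (10), for good $\varphi$ the points counted by $M_R(\varphi)$ give distinct zeros at time $t_0$. These have modulus at most $(B+2)R$ and cannot be continued to time $T$. Hence $M_R(\varphi)\le e_{(B+2)R}(\varphi)$, and $R^{-2}\int M_R\,d\varphi\to0$ almost surely.

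These variables are bounded by $2\pi R^{-2}\#(\Pi\cap B(0,R))$, which is bounded in $L^2$. Their expectations therefore tend to zero, contradicting (11). Thus $\beta=0$. ∎

## 5. Proof of Theorem 4

We work under (6), with a realisation for which Theorem 3 holds. Constants may depend on the realisation. By slightly increasing $T$, we may also use indices $k\le Tn+o(n)$.

Put $\varepsilon=\varepsilon_n=\sqrt n/A_n$, so that $\sqrt n\,\varepsilon\to1/f$. Define $F_{n,0}=F_n$ and
$$F_{n,k+1}(x)=F_{n,k}(x-\varepsilon)+\varepsilon F_{n,k}'(x-\varepsilon).\tag{12}$$
Equivalently, $F_{n,k}(x)=((1+\varepsilon\partial)^kF_n)(x-k\varepsilon)$. Differentiating (5) gives
$$Q_n^{(k)}\Big(u-\frac k{A_n}+\frac x{\sqrt n}\Big)=C_{n,k}\,e^{x/\varepsilon}F_{n,k}(x),\qquad C_{n,k}\ne0.\tag{13}$$

**Proposition 12.** *If $k/n\to t\in[0,T]$ along any subsequence, then $F_{n,k}$ converges locally uniformly to*
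$$\mathcal F_t(x)=\frac{e^{bx^2/(2\kappa(t))}}{\sqrt{a\kappa(t)}}\ \Phi_{\tau(t)}\Big(\frac{\sqrt a\,x}{\kappa(t)}\Big).\tag{14}$$

*Proof.* Write $F(x)=xG(x)=\mathcal F_0(x)$. We may assume $k\ge1$.

*Step 1: a contour.* Choose $\lambda>1$ with $\lambda T<T_*$. Let $\gamma$ be the circle $|w+\lambda|=\lambda$, which passes through $0$ and encloses $-1$. Cauchy's formula for the $k$-th derivative of $e^{x/\varepsilon}F_n(x)$ gives
$$F_{n,k}(x)=\int_\gamma F_n(x+k\varepsilon w)\,d\nu_k(w),\qquad d\nu_k=\frac{k!\,e^k}{k^k}\,\frac{W(w)^{-k}\,dw}{2\pi i\,(1+w)}.\tag{15}$$
The same formula with $F_n$ replaced by $1$ shows that $\nu_k(\gamma)=1$.

On $\gamma$ we have $\operatorname{Re}w=-|w|^2/(2\lambda)$ and $|1+w|^2=1+(1-1/\lambda)|w|^2$. Hence, for some $\delta>0$,
$$|d\nu_k|\le C\sqrt k\exp\Big(-\Big(\frac1{2\lambda}+2\delta\Big)k|w|^2\Big)|dw|.\tag{16}$$

*Step 2: domination.* We claim that for every $R$ there is $C_R$ such that
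$$\log|F_n(x+k\varepsilon w)|\le C_R+\Big(\frac1{2\lambda}+\delta\Big)k|w|^2\tag{17}$$
for all large $n$, all $1\le k\le Tn$, all $w\in\gamma$ and all $|x|\le R$.

If not, take a sequence of $(n,k,w,x)$ along which $\log|F_n(x+k\varepsilon w)|-(\frac1{2\lambda}+\delta)k|w|^2\to\infty$. Then $n\to\infty$. The points $y=k\varepsilon w$ tend to infinity, because the $F_n$ are locally uniformly bounded. Pass to a subsequence with $k/n\to s$, $w\to w_*$ and $y/|y|\to\omega$. Then
$$\frac y{\sqrt n}\to h=\frac{sw_*}f,\qquad \frac{|y|^2}{k|w|^2}\to\frac s{|f|^2},\qquad k|w|^2\to\infty.$$
Apply (7) to the points $x+y$. There are three cases.

- If $s>0$ and $w_*\ne0$, then $h\in\partial D_{\lambda s}$. By (4), the bound in (7) is at most $|f|^2/(2\lambda s)$.
- If $s>0$ and $w_*=0$, then $h=0$ and $\omega=\pm i|f|/f$. The second inequality in (4) gives the same bound.
- If $s=0$, then $h=0$, the bound in (7) is finite, and $|y|^2=o(k|w|^2)$.

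In every case, $\limsup\log|F_n(x+y)|/(k|w|^2)\le1/(2\lambda)$. This contradiction proves (17).

*Step 3: the limit.* Parametrise $\gamma$ by $w=\lambda(e^{iv/(\lambda\sqrt k)}-1)$ with $|v|\le\pi\lambda\sqrt k$. Then $\sqrt k\,|dw|=dv$ and $\frac2\pi|v|\le\sqrt k|w|\le|v|$. By (16) and (17), the integrand in (15) is bounded by $Ce^{-cv^2}$, uniformly in $|x|\le R$.

If $t=0$, then $k\varepsilon w\to0$ for fixed $v$. Since $\nu_k(\gamma)=1$, dominated convergence gives $F_{n,k}\to F$.

If $t>0$, then $\sqrt k\,w\to iv$, $k\varepsilon w\to i\sqrt t\,v/f$ and $W(w)^{-k}\to e^{-v^2/2}$. By Stirling's formula and dominated convergence,
$$F_{n,k}(x)\to\frac1{\sqrt{2\pi}}\int_{\mathbb R}F\big(x+i\sqrt t\,v/f\big)e^{-v^2/2}dv\tag{18}$$
locally uniformly.

*Step 4: identification.* Since $\operatorname{Re}\kappa>0$, the Gaussian average in (18) sends the function $e^{bx^2/2+cx}$ to
$$\kappa^{-1/2}\exp\Big(\frac{bx^2}{2\kappa}+\frac{cx}\kappa-\frac{c^2t}{2f^2\kappa}\Big).\tag{19}$$
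Write $F(x)=a^{-1/2}e^{bx^2/2}\Phi(\sqrt a\,x)$, represent $\Phi$ by (8) with $\tau=0$, and apply (19) with $c=\sqrt a\,\bar y$. This gives (14).

To justify Fubini's theorem, put $x'=x+i\sqrt t\,v/f$. The integral over $y$ of the absolute value is at most $C_{\delta'}\exp(q(x')+\delta'|x'|^2-v^2/2)$ for every $\delta'>0$. For small $\delta'$ this is integrable in $v$, since $t\,q(i/f)<1/2$ by (4). ∎

**Following the zero.** By (14) and Theorem 3, $Y(t)$ is a simple zero of $\mathcal F_t$. It is smooth in $t$ by the implicit function theorem. By compactness, there is $\rho>0$ such that it is the only zero of $\mathcal F_t$ in $B(Y(t),2\rho)$, for every $t\in[0,T]$.

Proposition 12 implies that $F_{n,k}-\mathcal F_{k/n}\to0$ locally uniformly, and uniformly in $k\le Tn$. By Rouché's theorem, for large $n$ each $F_{n,k}$ has exactly one zero $x_{n,k}$ in $B(Y(k/n),\rho)$. Moreover, $x_{n,0}=0$ and $\max_k|x_{n,k}-Y(k/n)|\to0$.

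We next show that
$$\max_{k\le Tn}\big|n^j\Delta^jx_{n,k}-Y^{(j)}(k/n)\big|\to0\qquad(j=0,1,2).\tag{20}$$
It suffices to consider sequences with $k/n\to t$. The $F_{n,k}$ are locally uniformly bounded. Taylor expansion in (12) and Cauchy's estimates therefore give, locally uniformly,
$$\Delta F_{n,k}=-\tfrac12\varepsilon^2F_{n,k}''+O(|\varepsilon|^3),\qquad \Delta^2F_{n,k}=\tfrac14\varepsilon^4F_{n,k}^{(4)}+O(|\varepsilon|^5).$$
The functions (19), and hence $\mathcal F_t$, solve the equation $\partial_t=-\frac1{2f^2}\partial_x^2$. Thus $n\Delta F_{n,k}\to\partial_t\mathcal F_t$ and $n^2\Delta^2F_{n,k}\to\partial_t^2\mathcal F_t$.

For holomorphic $H$ close to $\mathcal F_t$ in the supremum norm on $B(Y(t),2\rho)$, the zero of $H$ near $Y(t)$ is the smooth functional
$$\Theta(H)=\frac1{2\pi i}\oint_{|x-Y(t)|=\rho}\frac{xH'(x)}{H(x)}\,dx.$$
Taylor's formula for $\Theta$ at $F_{n,k}$ gives
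$$\begin{aligned}\Delta x_{n,k}&=\Theta'[\Delta F_{n,k}]+O(n^{-2}),\\ \Delta^2x_{n,k}&=\Theta'[\Delta^2F_{n,k}]+\Theta''[\Delta F_{n,k},\Delta F_{n,k}]+O(n^{-3}).\end{aligned}$$
Comparing with the chain rule for $Y(s)=\Theta(\mathcal F_s)$ at $s=t$ proves (20).

Put $z_k=u-k/A_n+x_{n,k}/\sqrt n$. By (13), this is a simple zero of $Q_n^{(k)}$. For large $n$, all other zeros of $Q_n^{(k)}$ are at distance at least $\rho/(2\sqrt n)$ from it. By (20), $|z_{k+1}-z_k|=O(1/n)$ uniformly in $k$. Since $z_0=u$, induction gives
$$\zeta_k=u-\frac k{A_n}+\frac{x_{n,k}}{\sqrt n}.\tag{21}$$
Because $1/n\ll r_n\ll n^{-1/2}$, part (a) follows. Part (e) follows from (13), (14), (21) and Hurwitz's theorem.

By (20) and (21), uniformly in $k\le Tn$,
$$N_{n,k}=\frac{nf}{A_n}N_n+O\big((\log n)^{-1/2}\big).\tag{22}$$
This proves (b).

Finally, $\Phi(0)=\Phi''(0)=0$, $\Phi'(0)=1$ and $\Phi^{(4)}(0)=-8S$. So $\Phi_\tau(0)=-S\tau^2+O(\tau^3)$, and the zero of $\Phi_\tau$ near the origin is $S\tau^2+O(\tau^3)$. Hence
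$$Y(0)=Y'(0)=0,\qquad Y''(0)=2a^{3/2}f^{-4}S.$$
Now (20) and (21) give (c). They also give (d), through the identity
$$\zeta_k-u-k\Delta\zeta_0=\sum_{j=0}^{k-2}(k-1-j)\Delta^2\zeta_j,$$
whose weights add up to $k(k-1)/2$. The points $y^{-3}$, $y\in\Pi$, form an isotropic Poisson process with mean number $r^{-2/3}$ outside $B(0,r)$. Their sum $S$ is therefore isotropic and $2/3$-stable. ∎

## 6. Proofs of Theorem 2 and Corollary 5

*Proof of Theorem 2.* By Proposition 1, $\xi_0$ is almost surely regular, with $a=\pi p(\xi_0)$. Condition on $\xi_0=u$ with $T_*(u)>t$, and choose $T\in(t,T_*(u))$. Since $d_n=\frac1k\sum_{j<k}N_{n,j}$, parts (a) and (b) of Theorem 4 give both assertions conditionally. Integrate over $u$ by dominated convergence. ∎

*Proof of Corollary 5.* (a) Let $N_n^{(i)}$ be the analogue of $N_n$ at $\xi_i$. By (22), $d_{n,i}-N_n^{(i)}\to0$ in probability on $\{T_*(\xi_i)>t\}$. By exchangeability, we may replace $d_{n,i}$ by $N_n^{(i)}$ when integrating a bounded Lipschitz function against the empirical measure. The mean of this integral converges to the required limit by Lemma 7.

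For the variance, condition on $\xi_0=u$ and $\xi_1=u'$, two distinct regular points. Truncate the summands of $N_n^{(0)}$ and $N_n^{(1)}$ at $L_n$, as in Lemma 7. Since $\mathbb E|(u-\xi_2)(u'-\xi_2)|^{-1}<\infty$, the cross-covariances of the two normalised sums are $O(1/\log n)$. By Lindeberg's theorem in $\mathbb R^4$, they converge to independent Gaussians. Exchangeability now shows that the variance tends to zero.

(b) The second condition in the definition of $\mathcal P_n(k)$ allows a chain $\zeta_0,\dots,\zeta_k$ to be recovered from its endpoint. Thus zeros $\xi_i$ for which this event holds have distinct $k$-th descendants.

By Proposition 1, $T_*(\xi_0)$ is uniform on $(0,1)$. By Theorem 2 and Markov's inequality, the number of $i$ with $T_*(\xi_i)>t$ for which the event holds is $(1-t)n+o_{\mathbb P}(n)$. The polynomial $Q_n^{(k)}$ has $(1-t)n+o(n)$ zeros, so these descendants account for all but $o_{\mathbb P}(n)$ of them. On $\{T_*(\xi_0)>t\}$, Theorem 2 gives $\zeta_k=\xi_0-t/f(\xi_0)+o_{\mathbb P}(1)$. Exchangeability and the law of large numbers give the limiting measure.

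(c) Suppose that $T'$ can replace $T_*$, and that $\mu(T'>T_*)>0$. Then $\max(T',T_*)$ can also replace $T_*$, and there is $s\in(0,1)$ with
$$\alpha:=\mu\big(\max(T',T_*)>s\big)>1-s.$$
The expected number of zeros for which $\mathcal P_n(\lfloor sn\rfloor)$ holds is then at least $(\alpha-o(1))n$. Their descendants are distinct zeros of a polynomial of degree $n+1-\lfloor sn\rfloor$, which is impossible. ∎
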